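\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage[centering]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\def\Fib{\operatorname{Fib}}
\def\CoFib{\operatorname{CoFib}}
\def\Weq{\operatorname{Weq}}
\def\TFib{\operatorname{TFib}}
\def\TCoFib{\operatorname{TCoFib}}
\def\Hom{\operatorname{Hom}}
\def\sHom{\underline{\operatorname{Hom}}}
\def\Ker{\operatorname{Ker}}
\def\Coker{\operatorname{Coker}}
\def\Ho{\operatorname{Ho}}
\def\add{\operatorname{add}}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\F{\mathcal F}
\def\W{\mathcal W}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\TC{{\rm T}\mathcal C}
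\def\TF{{\rm T}\mathcal F}
\def\LL{\mathsf L}
\def\RR{\mathsf R}

\title{Model structures on additive categories and approximation pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Three independent conditions are shown to be necessary and sufficient for two nested weak factorization systems on an arbitrary additive category to form a model structure. This extends the correspondence of Lu and Zhang from fibrant model structures on weakly idempotent complete categories to all model structures on all additive categories. On a quasi-abelian category, all fibrant model structures are classified by pairs of subcategories, and so are, by two such pairs, all model structures with the cancellation properties. These classifications contain correspondences of Beligiannis--Reiten, Gillespie, Ebrahimi--Hafezi--Wei and Gao--Yang--Zhang. As an application, the fibrant model structures over representation-finite algebras are determined, and those over $\Bbbk[x]/(x^n)$ are counted.
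\end{abstract}

\maketitle

\section{\bf Introduction}

This paper has three aims. First, we determine which pairs of weak factorization systems on an additive category come from a model structure, and we compute the homotopy category. Nothing is assumed about idempotents, limits or fibrancy. The main theorem of X.-S. Lu and P. Zhang \cite{LZ} is a special case.

Second, on a quasi-abelian category we replace classes of morphisms by classes of objects. This is done for all fibrant model structures, and for a class of non-fibrant ones containing the hereditary abelian model structures.

Finally, we apply these results to module categories, and show by examples that the conditions cannot be dropped.

\vskip5pt

Throughout, $\A$ is an additive category. Subcategories are full, and closed under finite direct sums and retracts. For a subcategory $\mathcal U$, a morphism $f$ is {\it $\mathcal U$-epic} if $\Hom(U,f)$ is surjective for all $U\in\mathcal U$, and {\it $\mathcal U$-monic} if $\Hom(f,U)$ is surjective for all $U\in\mathcal U$. When a subcategory $\omega$ is understood, $\sHom$ denotes the morphism groups of $\A/\omega$, and $f\equiv g$ means that $f-g$ factors through an object of $\omega$.

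\subsection{The homotopy category}

A model structure $(\CoFib,\Fib,\Weq)$ is meant in Quillen's sense \cite{Q}, but no limits or colimits are required. Let $\C$, $\F$ and $\W$ be the classes of cofibrant, fibrant and trivial objects.

\begin{thm}\label{ho}
For any model structure on any additive category $\A$, there is an equivalence of additive categories $\Ho(\A)\simeq(\C\cap\F)/(\C\cap\F\cap\W)$.
\end{thm}

For weakly idempotent complete $\A$ this is \cite[Theorem 1.1]{LZ}, with a second proof in \cite[Corollary D]{ZZ}. Removing the hypothesis is a small step, since J. Egger \cite{E} showed that Quillen's description of $\Ho(\A)$ needs only finite products and coproducts. We give a direct proof, because the functors it uses are needed for the next theorem.

\subsection{Model structures and pairs of weak factorization systems}

The {\it associated pair} $(\X,\Y)$ of a weak factorization system $(\LL,\RR)$ is given by
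$$\X=\{X\mid (0\to X)\in\LL\},\qquad \Y=\{Y\mid (Y\to 0)\in\RR\},$$
and its {\it core} is $\X\cap\Y$. The class $\RR$ has {\it right cancellation} if $f,gf\in\RR$ implies $g\in\RR$. The class $\LL$ has {\it left cancellation} if $g,gf\in\LL$ implies $f\in\LL$.

Two weak factorization systems $(\CoFib,\TFib)$ and $(\TCoFib,\Fib)$ are {\it nested} if $\TCoFib\subseteq\CoFib$, or equivalently $\TFib\subseteq\Fib$. Their associated pairs are denoted by $(\C,\TF)$ and $(\TC,\F)$, whether or not they come from a model structure. The main result is the following.

\begin{thm}\label{main}
Let $\A$ be an additive category. Model structures on $\A$ are in one-one correspondence with nested weak factorization systems $(\CoFib,\TFib)$, $(\TCoFib,\Fib)$ satisfying the following conditions.

\vskip3pt
{\rm (M1)} The two cores coincide: $\C\cap\TF=\TC\cap\F$.

\vskip3pt
{\rm (M2)} If $f,gf\in\TFib$ and $g\in\Fib$, then $g\in\TFib$. If $g,gf\in\TCoFib$ and $f\in\CoFib$, then $f\in\TCoFib$.

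\vskip3pt
{\rm (M3)} For each object $X$ there are $p:C\to X$ in $\TFib$ with $C\in\C$, and $i:X\to F$ in $\TCoFib$ with $F\in\F$, such that $ip\in\TFib\circ\TCoFib$.

\vskip3pt
\noindent The weak equivalences are $\Weq=\TFib\circ\TCoFib$, and these are exactly the morphisms that become invertible in $\Ho(\A)$.
\end{thm}

None of the conditions follows from the others (Example \ref{indep}). Sufficient conditions for nested systems on a general category to form a model structure were given by C. Sattler \cite{Sat} and by Z. Di, L. Li and L. Liang \cite[Theorem C]{DLL}. They use push-outs, pull-backs and the Frobenius property, and they are not necessary. Condition (M1) is J. Gillespie's compatibility condition \cite{G}. The idea behind (M3) is due to S. Henry \cite[Section 5]{He}, who uses such a condition to recognize Quillen model categories among complete and cocomplete two-sided semi-model categories. Here no semi-model structure is assumed, and push-outs, pull-backs and relative cylinders need not exist.

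A model structure is {\it fibrant} if $\F=\A$. In this case one of the two systems can be recovered from the other.

\begin{thm}\label{fibrant}
Let $\A$ be an additive category. The map $(\CoFib,\Fib,\Weq)\mapsto(\CoFib,\TFib)$ is a bijection from the fibrant model structures on $\A$ to the weak factorization systems whose right class has right cancellation and whose core $\omega$ is contravariantly finite. Moreover,
\begin{align*}
\Fib&=\{\omega\text{-epic morphisms}\},\\
\TCoFib&=\{\text{split monomorphisms that are invertible in }\A/\omega\},\\
\Weq&=\{f\mid \sHom(C,f)\text{ is bijective for all }C\in\C\}.
\end{align*}
\end{thm}

These systems are the fibrantly weak factorization systems of \cite{LZ}. For weakly idempotent complete $\A$ the bijection is \cite[Theorems 1.4 and 1.5]{LZ}. The description of $\TCoFib$ by cokernels given there does not hold without that hypothesis (Remark \ref{wic}).

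\subsection{Approximation pairs}

To apply Theorem \ref{fibrant} one must still factor every morphism. On a quasi-abelian category, for instance an abelian one, it is enough to approximate objects.

\begin{defn}\label{pair}
Let $\A$ be quasi-abelian. A pair $(\X,\Y)$ of subcategories is an {\it approximation pair} if every object has a right $\X$-approximation with kernel in $\Y$, and a left $\Y$-approximation with cokernel in $\X$. Its {\it core} is $\omega=\X\cap\Y$. It is {\it right hereditary} if $\Y=\{Y\mid\sHom(\X,Y)=0\}$, {\it left hereditary} if $\X=\{X\mid\sHom(X,\Y)=0\}$, and {\it hereditary} if both hold. Put
$$\LL_{\X,\Y}=\{f\mid f\text{ is $\Y$-monic},\ \Coker f\in\X\},\qquad
\RR_{\X,\Y}=\{f\mid f\text{ is $\X$-epic},\ \Ker f\in\Y\}.$$
\end{defn}

The approximations need not be epic or monic, and no vanishing of $\operatorname{Ext}$ is required.

\begin{thm}\label{objects}
Let $\A$ be a quasi-abelian category. The map $(\CoFib,\Fib,\Weq)\mapsto(\C,\W)$ is a bijection from the fibrant model structures on $\A$ to the right hereditary approximation pairs with contravariantly finite core. One has $\TFib=\RR_{\C,\W}$, and $\Fib$ and $\Weq$ are as in Theorem \ref{fibrant}.
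\end{thm}

On abelian categories, several subclasses of fibrant model structures had been classified by objects. A. Beligiannis and I. Reiten treated the case where $(\C,\W)$ is a cotorsion pair (\cite[Chapter VIII]{BR}, see also \cite{CLZ}). T. Pirashvili and A. Beligiannis treated the case $\C=\A$ (see \cite[Section 5.2]{LZ}). The closest result is due to R. Ebrahimi, R. Hafezi and J. Wei \cite[Theorem 3.20]{EHW}. It covers the case where trivial fibrations are epic, and it includes a lifting hypothesis on the pair. Theorem \ref{objects} has neither restriction, and we show that their lifting hypothesis is automatic (Corollary \ref{ehw}).

Call a model structure {\it bi-hereditary} if $\CoFib$ and $\TCoFib$ have left cancellation, and $\Fib$ and $\TFib$ have right cancellation.

\begin{thm}\label{two}
Let $\A$ be a quasi-abelian category. Bi-hereditary model structures on $\A$ are in one-one correspondence with couples $(\C,\TF)$, $(\TC,\F)$ of hereditary approximation pairs which have the same core and satisfy $\TC\subseteq\C$. The model structure is given by
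$$\CoFib=\LL_{\C,\TF},\quad \TFib=\RR_{\C,\TF},\quad \TCoFib=\LL_{\TC,\F},\quad \Fib=\RR_{\TC,\F}.$$
\end{thm}

For two hereditary complete cotorsion pairs in an abelian category this gives Gillespie's construction \cite[Theorem 1.1]{G}. For two torsion pairs it gives the model structures of Y. Gao, Y.-X. Yang and P. Zhang \cite[Theorem D]{GYZ}. Example \ref{new} is of neither kind. Some restriction is unavoidable in Theorems \ref{objects} and \ref{two}, since $\C$, $\F$ and $\W$ do not determine a general model structure, even on a module category (Example \ref{notdet}).

\subsection{The organization}

Section 2 contains the preliminaries. Theorem \ref{ho} is proved in Section 3, Theorems \ref{main} and \ref{fibrant} in Section 4, and Theorems \ref{objects} and \ref{two} in Section 5. Applications and examples are given in Section 6, and the dual statements in Section 7.

\section{\bf Preliminaries}

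\subsection{Weak factorization systems}

A weak factorization system is a pair $(\LL,\RR)$ of classes of morphisms, closed under retracts, such that $\LL$ has the left lifting property with respect to $\RR$ and every morphism lies in $\RR\circ\LL$. Let $(\X,\Y)$ be its associated pair and $\omega$ its core. We freely use the following standard facts and their duals (see \cite[Appendix D]{J} or \cite[Section 2]{LZ}).

\begin{itemize}
\item $\LL={\rm LLP}(\RR)$. It contains the isomorphisms, and is closed under compositions, finite direct sums and those push-outs that exist.
\item Morphisms in $\LL$ are $\Y$-monic, and their cokernels lie in $\X$ when they exist. If $X\to X'$ is in $\LL$ and $X\in\X$, then $X'\in\X$. The inclusion $X\to X\oplus C$ is in $\LL$ for $C\in\X$.
\item (Retract argument.) If $f=rl$ has the left lifting property with respect to $r$, then $f$ is a retract of $l$.
\end{itemize}

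A model structure is a triple $(\CoFib,\Fib,\Weq)$ such that $\Weq$ is closed under retracts and has the two out of three property, and such that $(\CoFib,\TFib)$ and $(\TCoFib,\Fib)$ are weak factorization systems, where $\TFib=\Fib\cap\Weq$ and $\TCoFib=\CoFib\cap\Weq$. Then $\Weq=\TFib\circ\TCoFib$.

The second part of the next lemma takes the place of all push-out and pull-back arguments in Section 4.

\begin{lem}\label{key}
Let $(\LL,\RR)$ be a weak factorization system with associated pair $(\X,\Y)$ and core $\omega$, and let $p:Y\to Z$ be a morphism.

$(1)$ If $p\in\RR$, then $\sHom(C,p)$ is bijective for all $C\in\X$. In particular, $\sHom(\X,\Y)=0$.

$(2)$ If $Y\in\X$, $p$ is $\omega$-epic, and $\sHom(C,p)$ is bijective for all $C\in\X$, then $p\in\RR$.
\end{lem}

\begin{proof}
$(1)$ The map is surjective because $p$ is $\X$-epic. Let $u:C\to Y$ satisfy $pu=\beta\alpha$, where $\beta:U\to Z$ and $U\in\omega$. Write $\beta=p\beta'$. Replacing $u$ by $u-\beta'\alpha$, we may assume $pu=0$. Choose $j:C\to V$ in $\LL$ with $V\in\Y$; then $V\in\omega$. The square $pu=0\circ j$ has a lifting, so $u$ factors through $V$.

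$(2)$ A morphism $C\to Z$ with $C\in\X$ lifts along $p$ up to a morphism factoring through $\omega$, and the latter lifts as well. So $p$ is $\X$-epic. Factor $p=rl$ with $l:Y\to B$ in $\LL$ and $r\in\RR$. Then $B\in\X$, so $r=ph_0$ for some $h_0:B\to Y$.

Since $p(1-h_0l)=0$ and $Y\in\X$, we have $1-h_0l=\beta\alpha$ with $\alpha:Y\to U$ and $U\in\omega$. As $l$ is $\omega$-monic, $\alpha=\alpha'l$. Put $h_1=h_0+\beta\alpha'$. Then $h_1l=1$, and $\delta=r-ph_1$ satisfies $\delta l=0$. Lifting in the square $r\circ 0=\delta l$ gives $d:B\to B$ with $dl=0$ and $rd=\delta$. Now $h=h_1+h_0d$ satisfies $hl=1$ and $ph=r$. Hence $p$ is a retract of $r$.
\end{proof}

\subsection{Quasi-abelian categories}

An additive category is {\it quasi-abelian} if it has kernels and cokernels, push-outs of kernels are kernels, and pull-backs of cokernels are cokernels. Kernel-cokernel pairs are called short exact sequences. We need the following facts and their duals (\cite[Section 1.1]{Sch}, \cite[Propositions 2.12 and 4.4]{Bu}).

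\vskip3pt
(Q1) The push-out of a short exact sequence $K\to X\to Z$ along $K\to V$ is a short exact sequence $V\to P\to Z$. Conversely, if a morphism of short exact sequences is the identity on the third terms, then its left square is a push-out.

\vskip3pt
(Q2) If $\kappa$ is the kernel of $f:X\to Y$, then the induced morphism $\Coker\kappa\to Y$ is monic.

\section{\bf The homotopy category}

\subsection{Replacement functors}

In this subsection, $(\CoFib,\TFib)$ and $(\TCoFib,\Fib)$ are nested and satisfy (M1) and (M3). Let $\omega$ be the common core, and put $\B=(\C\cap\F)/\omega$. For each $X$, fix morphisms $p_X:QX\to X$ and $i_X:X\to RX$ as in (M3).

By Lemma \ref{key}(1) and its dual, each $f:X\to Y$ determines $Qf$ and $Rf$, unique modulo $\omega$, with
$$p_Y\circ Qf\equiv fp_X,\qquad Rf\circ i_X\equiv i_Yf.$$
This defines functors $Q:\A/\omega\to\C/\omega$ and $R:\A/\omega\to\F/\omega$. By Yoneda's lemma, $Qf$ is invertible if and only if $\sHom(C,f)$ is bijective for all $C\in\C$. So $Q$ inverts $\TFib$, and $p_X$ is invertible in $\A/\omega$ when $X\in\C$. The dual statements hold for $R$.

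Since the systems are nested, $Q$ sends $\F$ into $\C\cap\F$, and $R$ sends $\C$ into $\C\cap\F$. Thus we get functors $RQ,QR:\A\to\B$. On $\C\cap\F$, both are isomorphic to the quotient functor.

\begin{lem}\label{theta}
The functors $RQ$ and $QR$ are isomorphic. Hence $RQ$ inverts both $\TFib$ and $\TCoFib$.
\end{lem}

\begin{proof}
As $QRY\in\F$ and $QX\in\C$, the map
\begin{equation}\label{bij}
\sHom(RQX,QRY)\longrightarrow\sHom(QX,RY),\qquad \varphi\longmapsto p_{RY}\,\varphi\, i_{QX}
\end{equation}
is bijective. For $Y=X$, let $\theta_X$ be the preimage of $i_Xp_X$. For $f:X\to Y$, the map \eqref{bij} sends both $\theta_Y\circ RQf$ and $QRf\circ\theta_X$ to $i_Yfp_X$. So $\theta$ is natural.

By (M3), $i_Xp_X=qj$ with $j:QX\to B$ in $\TCoFib$ and $q:B\to RX$ in $\TFib$. Then $B\in\C\cap\F$. Choose $a:RQX\to B$ with $ai_{QX}=j$, and $b:B\to QRX$ with $p_{RX}b=q$. For $F\in\F$, both $\sHom(i_{QX},F)$ and $\sHom(j,F)$ are bijective, and hence so is $\sHom(a,F)$. Thus $a$ is invertible in $\B$. Dually, so is $b$. By \eqref{bij}, $\theta_X\equiv ba$, so $\theta_X$ is invertible.
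\end{proof}

\subsection{Proof of Theorem \ref{ho}}

In a model structure one has $\TC=\C\cap\W$ and $\TF=\F\cap\W$, so (M1) holds with $\omega=\C\cap\F\cap\W$. Conditions (M2) and (M3) follow from the two out of three property. Let $\gamma:\A\to\Ho(\A)$ be the localization functor. By Lemma \ref{theta}, $RQ=H\gamma$ for a functor $H:\Ho(\A)\to\B$.

Let $f,g:X\to Y$ satisfy $f-g=\beta\alpha$, with $\alpha:X\to U$ and $U\in\omega$. The morphisms $\binom1\alpha,\binom10:X\to X\oplus U$ are sections of the trivial fibration $(1,0)$, so $\gamma$ identifies them. Composing with $(g,\beta)$ gives $\gamma f=\gamma g$. Hence $\gamma$ factors through $\A/\omega$, and induces a functor $G:\B\to\Ho(\A)$.

The functor $HG$ is induced by the restriction of $RQ$ to $\C\cap\F$, so $HG\cong{\rm Id}$. The isomorphisms $\gamma(i_{QX})\gamma(p_X)^{-1}:X\to GHX$ are natural with respect to the morphisms of $\A$. They are therefore natural on $\Ho(\A)$, whose morphisms are composites of such morphisms and inverses of such morphisms. So $H$ is an equivalence. In particular $\Ho(\A)$ is additive, and an equivalence between additive categories is an additive functor. \hfill$\square$

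\section{\bf Construction of model structures}

\subsection{Proof of Theorem \ref{main}}

A model structure is determined by its two weak factorization systems, and we have just seen that these satisfy (M1)--(M3).

Conversely, assume (M1)--(M3), and let $\mathsf E$ be the class of morphisms inverted by $RQ:\A\to\B$. It is closed under retracts and has the two out of three property. By Lemma \ref{theta} it contains $\TFib$ and $\TCoFib$. Let $f:X\to Y$ be in $\mathsf E$.

\vskip5pt

{\bf Step 1.} {\it If $f\in\Fib$ and $X,Y\in\C\cap\F$, then $f\in\TFib$.}

Here $f$ is invertible in $\A/\omega$. It is $\omega$-epic since $\omega\subseteq\TC$. So Lemma \ref{key}(2) applies to $(\CoFib,\TFib)$.

\vskip5pt

{\bf Step 2.} {\it If $f\in\CoFib$ and $X\in\C$, then $f\in\TCoFib$.}

Factor $i_Yf=pj$ with $j:X\to Z$ in $\TCoFib$ and $p:Z\to RY$ in $\Fib$. Both $Z$ and $RY$ lie in $\C\cap\F$, and $p\in\mathsf E$. By Step 1, $p\in\TFib$. Since $i_Yf\in\CoFib$, the retract argument shows that $i_Yf$ is a retract of $j$. Thus $i_Yf\in\TCoFib$, and $f\in\TCoFib$ by (M2).

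\vskip5pt

{\bf Step 3.} {\it If $f\in\Fib$, then $f\in\TFib$.}

Factor $fp_X=qj$ with $j\in\CoFib$ and $q\in\TFib$. Then $j\in\mathsf E$, and its source $QX$ lies in $\C$. By Step 2, $j\in\TCoFib$. Since $fp_X\in\Fib$, it is a retract of $q$. Thus $fp_X\in\TFib$, and $f\in\TFib$ by (M2).

\vskip5pt

{\bf Step 4.} Factor an arbitrary $f\in\mathsf E$ as $pj$, with $j\in\TCoFib$ and $p\in\Fib$. Then $p\in\mathsf E$, so $p\in\TFib$ by Step 3. Hence $\mathsf E=\TFib\circ\TCoFib$. If moreover $f\in\CoFib$, then $f$ is a retract of $j$. We have proved
$$\Fib\cap\mathsf E=\TFib,\qquad \CoFib\cap\mathsf E=\TCoFib.$$
So $(\CoFib,\Fib,\mathsf E)$ is a model structure with the given weak factorization systems. Finally, if $\gamma f$ is invertible, then so is $RQf=H\gamma f$, that is, $f\in\mathsf E$. \hfill$\square$

\begin{rem}
The verification of (M1)--(M3) for a model structure did not use that $\Weq$ is closed under retracts. So on an additive category this axiom follows from the others. The usual proof of this redundancy \cite[Proposition E.1.3]{J} uses push-outs or pull-backs.
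\end{rem}

\subsection{Proof of Theorem \ref{fibrant}}

For a subcategory $\omega$, let $\mathsf S_\omega$ be the class of split monomorphisms that are invertible in $\A/\omega$, and let $\mathsf P_\omega$ be the class of $\omega$-epic morphisms.

\begin{lem}\label{split}
If $\omega$ is contravariantly finite, then $(\mathsf S_\omega,\mathsf P_\omega)$ is a weak factorization system with associated pair $(\omega,\A)$, and $\mathsf S_\omega$ has left cancellation.
\end{lem}

\begin{proof}
Closure under retracts, left cancellation and the description of the associated pair are immediate. If $t:U\to Y$ is a right $\omega$-approximation, then $f=(f,t)\binom10$ is a factorization of $f:X\to Y$.

Consider a square $pu=vf$ with $f\in\mathsf S_\omega$ and $p\in\mathsf P_\omega$. Let $rf=1$. The idempotent $\varepsilon=1-fr$ factors through $\omega$, so $v\varepsilon=pw$ for some $w$. Then $h=ur+w\varepsilon$ satisfies $hf=u$ and $ph=vfr+v\varepsilon=v$.
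\end{proof}

Let $(\CoFib,\TFib)$ be a weak factorization system such that $\TFib$ has right cancellation and the core $\omega$ is contravariantly finite. Put $(\TCoFib,\Fib)=(\mathsf S_\omega,\mathsf P_\omega)$. The systems are nested, since morphisms in $\TFib$ are $\omega$-epic. Conditions (M1) and (M2) hold by Lemma \ref{split}, and (M3) holds with $i=1_X$. Theorem \ref{main} gives a fibrant model structure. Since $R$ is the identity, its weak equivalences are the morphisms inverted by $Q$, as asserted.

Conversely, consider a fibrant model structure. Its core is $\omega=\TC$, which is contravariantly finite, as one sees by factoring the morphisms $0\to X$. A trivial cofibration is $\A$-monic, hence a split monomorphism. It is invertible in $\A/\omega$ by the dual of Lemma \ref{key}(1). So $\TCoFib\subseteq\mathsf S_\omega$, which gives $\mathsf P_\omega\subseteq\Fib$. Fibrations are $\omega$-epic, so $(\TCoFib,\Fib)=(\mathsf S_\omega,\mathsf P_\omega)$. Thus the model structure is determined by $(\CoFib,\TFib)$. If $f,gf\in\TFib$, then $g$ is an $\omega$-epic weak equivalence, so $g\in\TFib$. \hfill$\square$

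\begin{rem}\label{wic}
Taking $(\CoFib,\TFib)=(\mathsf S_\A,\mathsf P_\A)$ gives a fibrant model structure in which every split monomorphism is a trivial cofibration. If $\A$ is not weakly idempotent complete, some of these have no cokernel.
\end{rem}

\section{\bf Approximation pairs}

In this section $\A$ is quasi-abelian. For any pair $(\X,\Y)$ of subcategories we put $\omega=\X\cap\Y$, and define $\LL_{\X,\Y}$ and $\RR_{\X,\Y}$ as in Definition \ref{pair}. The class $\RR_{\X,\Y}$ is closed under retracts and pull-backs.

\subsection{Weak factorization systems from approximation pairs}

\begin{lem}\label{star}
If $\sHom(\X,\Y)=0$ and $p\in\RR_{\X,\Y}$, then $\sHom(C,p)$ is bijective for all $C\in\X$.
\end{lem}

\begin{proof}
Surjectivity is clear. Suppose $pu\equiv0$. As in Lemma \ref{key}(1), we may assume $pu=0$. Then $u$ factors through $\Ker p\in\Y$, so $u\equiv0$.
\end{proof}

The factorization in the next proof is a version of L. Salce's push-out construction \cite{Sal}.

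\begin{lem}\label{salce}
Let $(\X,\Y)$ be an approximation pair such that
\begin{equation}\label{ext}
\text{if $p:M\to N$ is in $\RR_{\X,\Y}$ and $N\in\Y$, then $M\in\Y$.}
\end{equation}
Put $\RR=\RR_{\X,\Y}$ and $\LL={\rm LLP}(\RR)$. Then:

$(1)$ Every $\Y$-monic morphism with target in $\X$ belongs to $\LL$.

$(2)$ Every left $\Y$-approximation with cokernel in $\X$ belongs to $\LL$.

$(3)$ $(\LL,\RR)$ is a weak factorization system with associated pair $(\X,\Y)$.
\end{lem}

\begin{proof}
$(1)$ Let $f$ be such a morphism, and let $pu=vf$ with $p\in\RR$. Write $v=pv'$. Then $u-v'f$ factors through the kernel $\kappa$ of $p$, whose source lies in $\Y$. So $u-v'f=\kappa wf$ for some $w$, and $v'+\kappa w$ is a lifting.

$(2)$ Let $e:K\to V$ be such an approximation, with cokernel $c:V\to C$. After a pull-back, a lifting problem for $e$ has the form $pu=e$ with $p:M\to V$ in $\RR$. By \eqref{ext}, $M\in\Y$, so $u=se$ for some $s:V\to M$. Since $(1-ps)e=0$, we have $1-ps=tc$ with $t:C\to V$. As $p$ is $\X$-epic, $t=pt'$. Then $h=s+t'c$ satisfies $he=u$ and $ph=1$.

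$(3)$ Let $f:X\to Y$, and let $q:C\to Y$ be a right $\X$-approximation. Then $f=(f,q)\binom10$, where $\binom10\in\LL$ and $(f,q)$ is $\X$-epic. So it suffices to factor an $\X$-epic morphism $\pi:X\to Y$.

Let $\kappa:K\to X$ be its kernel, and choose $e:K\to V$ as in $(2)$. Let $l:X\to P$ be the push-out of $e$ along $\kappa$; then $l\in\LL$. By (Q1) there is a short exact sequence $V\to P\to\Coker\kappa$. Let $p$ be the composite $P\to\Coker\kappa\to Y$. Then $\pi=pl$, so $p$ is $\X$-epic. By (Q2), $\Ker p=V$. Hence $p\in\RR$.

Clearly $Y\to0$ is in $\RR$ if and only if $Y\in\Y$, and $0\to X$ is in $\LL$ for $X\in\X$. If $0\to X$ is in $\LL$, then a right $\X$-approximation of $X$ with kernel in $\Y$ splits, so $X\in\X$.
\end{proof}

\begin{prop}\label{wfs}
Taking the associated pair is a bijection from the weak factorization systems $(\LL,\RR)$ such that $\RR$ has right cancellation, to the right hereditary approximation pairs $(\X,\Y)$. One has $\RR=\RR_{\X,\Y}$.
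\end{prop}

\begin{proof}
Let $\RR$ have right cancellation. Factoring $0\to X$ and $X\to0$ shows that $(\X,\Y)$ is an approximation pair. Moreover $\RR\subseteq\RR_{\X,\Y}$ and $\sHom(\X,\Y)=0$.

Let $p:Y\to Z$ be $\omega$-epic, with $\sHom(C,p)$ bijective for all $C\in\X$. Choose $q:C\to Y$ in $\RR$ with $C\in\X$. By Lemma \ref{key}, $pq\in\RR$, and so $p\in\RR$ by cancellation. By Lemma \ref{star} this applies to every $p\in\RR_{\X,\Y}$. It also applies to $Y\to0$ whenever $\sHom(\X,Y)=0$. Thus $\RR=\RR_{\X,\Y}$, and the pair is right hereditary.

Conversely, let $(\X,\Y)$ be right hereditary. Lemma \ref{star} gives \eqref{ext}, so Lemma \ref{salce} applies. It remains to check cancellation. Let $f,gf\in\RR_{\X,\Y}$. Then $g$ is $\X$-epic. Let $u:C\to\Ker g$ with $C\in\X$. Since $f$ is $\X$-epic, $u$ lifts along the induced morphism $\Ker gf\to\Ker g$. As $\Ker gf\in\Y$, we get $u\equiv0$. Hence $\Ker g\in\Y$, and $g\in\RR_{\X,\Y}$.
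\end{proof}

\subsection{Proof of Theorem \ref{objects}}

In a fibrant model structure $\TF=\W$, so the associated pair of $(\CoFib,\TFib)$ is $(\C,\W)$. Compose the bijections of Theorem \ref{fibrant} and Proposition \ref{wfs}. \hfill$\square$

\subsection{Hereditary approximation pairs}

In this subsection $(\X,\Y)$ is hereditary, and $(\LL,\RR)$ is the system given by Proposition \ref{wfs}.

\begin{lem}\label{seq}
Let $\pi:X\to F$ be $\X$-epic with $F\in\Y$, and suppose that $\sHom(\pi,Y)$ is bijective for all $Y\in\Y$. Let $\kappa:N\to X$ be the kernel of $\pi$. Then $N\to X\to F$ is short exact, $N\in\X$, and $\kappa$ is $\Y$-monic.
\end{lem}

\begin{proof}
Factor $\pi=pl$ as in the proof of Lemma \ref{salce}(3). Thus $l:X\to P$ is the push-out of a morphism $e:N\to V$ in $\LL$, and $p:P\to F$ is in $\RR$ with kernel $V\in\Y$. By \eqref{ext}, $P\in\Y$. For $Y\in\Y$, both $\sHom(l,Y)$ and $\sHom(\pi,Y)$ are bijective, and hence so is $\sHom(p,Y)$. So $p$ is invertible in $\A/\omega$.

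Being also $\omega$-epic, $p$ is a split epimorphism, and therefore $V\in\omega$. Then $\sHom(N,Y)\cong\sHom(V,Y)=0$ for all $Y\in\Y$, so $N\in\X$ by left heredity. Since $V\to P$ is a split monomorphism, the $\Y$-monic morphism $e$ factors through $\kappa$. So $\kappa$ is $\Y$-monic. Finally, the monomorphism $\Coker\kappa\to F$ is a split epimorphism because $p$ is, and hence it is invertible.
\end{proof}

Such morphisms are available for every object $X$. Choose $e:X\to F$ in $\LL$ with $F\in\Y$, and $t:U\to F$ in $\RR$ with $U\in\X$. Then $U\in\omega$, and
\begin{equation}\label{pi}
\pi=(e,t):X\oplus U\longrightarrow F
\end{equation}
satisfies the hypotheses of Lemma \ref{seq}.

\begin{lem}\label{left}
One has $\LL=\LL_{\X,\Y}$, and this class has left cancellation.
\end{lem}

\begin{proof}
Clearly $\LL\subseteq\LL_{\X,\Y}$. Let $f:X'\to X$ be in $\LL_{\X,\Y}$. Take $\pi$ as in \eqref{pi}, and put $g=f\oplus1_U$. Then $\pi g=(ef,t)$ is $\X$-epic. By the dual of Lemma \ref{star}, $\sHom(\pi g,Y)$ is bijective for all $Y\in\Y$. So Lemma \ref{seq} applies to both $\pi g$ and $\pi$. Let $\kappa':N'\to X'\oplus U$ and $\kappa:N\to X\oplus U$ be their kernels, and define $n:N'\to N$ by $\kappa n=g\kappa'$.

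Since $g\kappa'$ is $\Y$-monic, so is $n$. As $N\in\X$, Lemma \ref{salce}(1) gives $n\in\LL$. By (Q1), $g$ is a push-out of $n$. Hence $g$ and its retract $f$ lie in $\LL$. Left cancellation follows from the dual of Proposition \ref{wfs}.
\end{proof}

\subsection{Proof of Theorem \ref{two}}

By Proposition \ref{wfs} and its dual, the associated pairs of a bi-hereditary model structure are hereditary, and they determine it by the stated formulas. They have the same core, and $\TC\subseteq\C$.

Conversely, let two such pairs with core $\omega$ be given. By Proposition \ref{wfs} and Lemma \ref{left}, the formulas define two weak factorization systems with all four cancellation properties. From $\TC\subseteq\C$ and right heredity we get $\TF\subseteq\F$, and hence $\TFib\subseteq\Fib$. So the systems are nested and satisfy (M1) and (M2). By Theorem \ref{main} it remains to prove (M3).

We first note that $\TFib\circ\TCoFib$ is closed under $\equiv$. Indeed, let $q\in\TFib$ and $j\in\TCoFib$, and let $\beta\alpha$ factor through $U\in\omega$. Then $qj+\beta\alpha=(q,\beta)\binom j\alpha$. Here $\binom j\alpha=(j\oplus1_U)\binom1\alpha$ is in $\TCoFib$, because $\binom1\alpha$ is isomorphic to the inclusion $\binom10$ and $U\in\TC$. Dually, $(q,\beta)\in\TFib$.

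Now let $X$ be an object, and take $\pi=(e,t)$ as in \eqref{pi} for the pair $(\TC,\F)$. Thus $e\in\TCoFib$, and we have a short exact sequence $N\to X\oplus U\to F$ in which $N\in\TC$ and the first morphism is $\F$-monic. Choose $q:C\to F$ in $\TFib$ with $C\in\C$. Pulling back along $q$ gives a short exact sequence
$$N\xrightarrow{\ \kappa_1\ }X_1\xrightarrow{\ \pi_1\ }C$$
and a morphism $g:X_1\to X\oplus U$ in $\TFib$ with $\pi g=q\pi_1$. Since $g\kappa_1$ is $\F$-monic, so is $\kappa_1$. Hence $\kappa_1\in\LL_{\C,\TF}=\CoFib$, and $X_1\in\C$. Put $p=(1,0)g:X_1\to X$. Then $p\in\TFib$ and $ep\equiv q\pi_1$.

Choose $n:N\to V$ in $\TCoFib$ with $V\in\F$. Then $V\in\omega$, and $n=\lambda\kappa_1$ for some $\lambda$. By (Q1), $\binom\lambda{\pi_1}:X_1\to V\oplus C$ is a push-out of $n$, so it lies in $\TCoFib$. Also $(0,q):V\oplus C\to F$ lies in $\TFib$. Their composite is $q\pi_1$. Therefore $ep\in\TFib\circ\TCoFib$, which is (M3). \hfill$\square$

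\section{\bf Applications and examples}

\subsection{Relations with cotorsion pairs}

Let $\A$ be abelian. A torsion pair is a hereditary approximation pair with zero core. A hereditary complete cotorsion pair gives a weak factorization system with both cancellation properties \cite[Theorem A]{DLL}. So it is a hereditary approximation pair, by Proposition \ref{wfs} and its dual. This justifies the comparisons made after Theorem \ref{two}.

A {\it left weak cotorsion pair} \cite[Definition 3.1]{EHW} is an approximation pair with $\operatorname{Ext}^1(\X,\Y)=0$ whose right approximations are epic.

\begin{cor}\label{ehw}
Let $(\X,\Y)$ be a left weak cotorsion pair with $\Y$ closed under extensions. Then every left $\Y$-approximation with cokernel in $\X$ has the left lifting property with respect to all epimorphisms with kernel in $\Y$. So the condition in \cite[Definition 3.6(2)]{EHW} can be deleted from \cite[Theorem 3.20]{EHW}.
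\end{cor}

\begin{proof}
Here $\RR_{\X,\Y}$ is the class of epimorphisms with kernel in $\Y$, and \eqref{ext} says that $\Y$ is closed under extensions. Apply Lemma \ref{salce}(2).
\end{proof}

\subsection{Artin algebras}

Let $\Lambda$ be an artin algebra. We use the fact that in $\Lambda\text{-mod}$ an approximation can be chosen minimal whenever one exists \cite{AS}. The arguments are of the type of Wakamatsu's lemma.

\begin{prop}\label{artin}
Let $\omega\subseteq\C$ be subcategories of $\Lambda\text{-{\rm mod}}$, and put $\W=\{V\mid\sHom(\C,V)=0\}$. Suppose that $\omega$ and $\C$ are contravariantly finite and that $\W$ is covariantly finite. The following are equivalent.

$(1)$ There is a fibrant model structure, necessarily unique, with cofibrant objects $\C$ and core $\omega$.

$(2)$ $\C$ contains the cokernel of every $\omega$-monic morphism between objects of $\C$.

$(3)$ Every module has a right $\C$-approximation with kernel in $\W$.

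\noindent In particular, if $\Lambda$ is representation-finite, then the fibrant model structures on $\Lambda\text{-{\rm mod}}$ correspond bijectively to the pairs $\omega\subseteq\C$ satisfying $(2)$.
\end{prop}

\begin{proof}
Note that $\C\cap\W=\omega$.

$(1)\Rightarrow(2)$. By Theorem \ref{objects}, $\W$ is the class of trivial objects. An $\omega$-monic morphism with source in $\C$ is $\W$-monic. If its target is in $\C$, it is a cofibration by Lemma \ref{salce}(1). So its cokernel is in $\C$.

$(2)\Rightarrow(3)$. Let $p:C\to X$ be a minimal right $\C$-approximation with kernel $\kappa:K\to C$, and let $u:C'\to K$ with $C'\in\C$. A left $\W$-approximation of $C'$ factors through some $\lambda:C'\to U$ with $U\in\omega$, and this $\lambda$ is $\omega$-monic. By $(2)$, the cokernel $(a,b):C\oplus U\to D$ of $\binom{\kappa u}{-\lambda}$ has $D\in\C$.

There is $p':D\to X$ with $p'a=p$ and $p'b=0$. Write $p'=pt$. By minimality $ta$ is invertible. Replacing $t$ by $(ta)^{-1}t$, we may assume $ta=1$. Then $\kappa u=tb\lambda$ and $ptb=0$. So $tb$ factors through $\kappa$, and $u$ factors through $\lambda$. Hence $K\in\W$.

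$(3)\Rightarrow(1)$. Let $e:X\to V$ be a minimal left $\W$-approximation with cokernel $c:V\to Z$. By Theorem \ref{objects} it suffices to show $Z\in\C$. Choose $q:C\to Z$ as in $(3)$, and form the pull-back $M$, with projections $q':M\to V$ and $c':M\to C$. Then $q'\in\RR_{\C,\W}$, so $M\in\W$ by Lemma \ref{star}.

The morphism $X\to M$ with components $e$ and $0$ therefore equals $se$ for some $s:V\to M$. By minimality $q's$ is invertible. Replacing $s$ by $s(q's)^{-1}$, we may assume $q's=1$. Since $c'se=0$, we have $c's=tc$ for some $t:Z\to C$. Then $qtc=cq's=c$, so $qt=1$ and $Z\in\C$.

If $\Lambda$ is representation-finite, every subcategory is functorially finite, and the last assertion follows.
\end{proof}

Let $\Bbbk$ be a field, $\Lambda=\Bbbk[x]/(x^n)$, and $M_i=\Lambda/(x^i)$ for $0\le i\le n$. Subcategories $\omega\subseteq\C$ correspond to subsets $S\subseteq T\subseteq\{1,\dots,n\}$. Write $S\cup\{0\}=\{0=s_0<\dots<s_r\}$. The integer intervals $(s_{j-1},s_j)$ are the {\it inner gaps}, and $(s_r,n]$ is the {\it top gap}.

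\begin{cor}\label{count}
The pair $S\subseteq T$ comes from a fibrant model structure on $\Lambda\text{-{\rm mod}}$ if and only if each inner gap is contained in $T$ or disjoint from $T$, and $T\cap(s_r,n]=(s_r,m]$ for some $m$ with $s_r\le m\le n$. The number of fibrant model structures is
$$\tfrac14\left((1+\sqrt2)^{n+2}+(1-\sqrt2)^{n+2}-2\right)=3,\ 8,\ 20,\ 49,\ 119,\dots\qquad(n=1,2,3,\dots).$$
\end{cor}

\begin{proof}
Call the inclusions and projections among the $M_i$ canonical. If $s$ lies between $i$ and $j$, then every morphism $M_i\to M_j$ factors through the canonical morphism $M_i\to M_s$, and also through the canonical morphism $M_s\to M_j$.

Assume Proposition \ref{artin}(2). Let $i\in T$ lie in an inner gap $(a,b)$. Then $\lambda=\binom{1}{x^{b-i}}:M_i\to M_a\oplus M_b$ is $\omega$-monic. So for $t\in T\cup\{0\}$ and $g:M_i\to M_t$, $1\mapsto x^c$, the cokernel of $\binom g\lambda$ lies in $\C$. Eliminating the generator of $M_a$, this cokernel has generators $y,z$ and relations
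$$x^ty=0,\qquad x^bz=0,\qquad x^{a+c}y+x^{a+b-i}z=0.$$
We use three cases.
\begin{itemize}
\item For $t=i$ and $c=1$, the first invariant factor is $x^{a+1}$. So $a+1\in T$.
\item For $t=0$, the cokernel is $M_{a+b-i}$. Taking $i=a+1$ gives $b-1\in T$.
\item For $i=a+1$, $t\in T\cap(a,b)$ and $c=t-a-1$, the generators $y+x^{b-t}z$ and $z$ show that the cokernel is $M_{t-1}\oplus M_b$. So $t-1\in T\cup\{0\}$.
\end{itemize}
Hence $(a,b)\subseteq T$. If $i\in T$ lies in the top gap, put $a=s_r$. For $1\le c\le i-a$, the morphism $\binom{x^c}1:M_i\to M_i\oplus M_a$ is $\omega$-monic with cokernel $M_{a+c}$. So $(a,i]\subseteq T$.

Conversely, let $T$ be as stated. We check Proposition \ref{artin}(3) for $M_i$ with $i\notin T$. If $i>m$, the inclusion $M_m\to M_i$ is a right $\C$-approximation with zero kernel. Otherwise $i$ lies in an inner gap $(a,b)$ disjoint from $T$. The canonical morphism $M_a\oplus M_b\to M_i$ is then a right $\C$-approximation with source in $\omega$, so $M_i\in\W$. Its kernel is $M_{a+b-i}$, whose index lies in the same gap. Hence the kernel is in $\W$.

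An inner gap allows one choice if it is empty, and two otherwise. The top gap allows $n-s_r+1$ choices. So the generating function is
$$\Bigl(1-\frac{q+q^2}{1-q}\Bigr)^{-1}\frac1{(1-q)^2}=\frac1{(1-q)(1-2q-q^2)},$$
whose coefficient of $q^n$ is the stated number.
\end{proof}

Only $2^n$ of these model structures have $\C=\Lambda\text{-mod}$.

\subsection{Examples}

\begin{exm}\label{new}
Keep the notation above. Morphisms between modules in different gaps factor through $\omega$. So if $T$ is the union of $S$ and some of the gaps, the pair $(\C,\W)$ is hereditary, and $\W$ corresponds to the union of $S$ and the other gaps. Take $n=6$ and $S=\{2,4\}$. Theorem \ref{two} gives a model structure with
\begin{align*}
\C&=\add(M_1\oplus M_2\oplus M_3\oplus M_4),&\TF&=\add(M_2\oplus M_4\oplus M_5\oplus M_6),\\
\TC&=\add(M_1\oplus M_2\oplus M_4),&\F&=\add(M_2\oplus\dots\oplus M_6).
\end{align*}
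Its homotopy category is non-zero, since $M_3\notin\omega$. Not all objects are fibrant, and not all are cofibrant. Its core is non-zero, so it does not come from torsion pairs. The trivial fibration $M_4\to M_6$ is not surjective, so the model structure is not exact for any exact structure on $\Lambda\text{-mod}$.
\end{exm}

\begin{exm}\label{indep}
Let $\Lambda=\Bbbk[x]/(x^2)$, and let $\mathcal S$ be the subcategory of semisimple modules. Each of the following nested systems on $\Lambda\text{-mod}$ violates exactly one of (M1)--(M3).

$(1)$ Let $(\CoFib,\TFib)$ be (split monomorphisms, split epimorphisms), and let $(\TCoFib,\Fib)$ be (isomorphisms, all morphisms). The cores are $\Lambda\text{-mod}$ and $0$, so (M1) fails. Clearly (M2) and (M3) hold.

$(2)$ Let $(\CoFib,\TFib)$ be (epimorphisms, monomorphisms), with $(\TCoFib,\Fib)$ as in $(1)$. Only the first half of (M2) fails, as $0\to\Lambda\to0$ shows. The dual example violates only the second half.

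$(3)$ The pair $(\mathcal S,0)$ is right hereditary, and $(0,\mathcal S)$ is left hereditary. By Proposition \ref{wfs} and its dual, we may take $\TFib=\RR_{\mathcal S,0}$, the monomorphisms that are bijective on socles, and $\TCoFib=\LL_{0,\mathcal S}$, the epimorphisms that are bijective on tops. The systems are nested, because epimorphisms lift against monomorphisms. Both cores are zero, and (M2) holds by cancellation. For $X=\Lambda$, the morphism $ip$ in (M3) must be $\operatorname{soc}\Lambda\to\Lambda\to\operatorname{top}\Lambda$. This is the zero endomorphism of $\Bbbk$, which is not in $\TFib\circ\TCoFib$.

In particular, one-sided heredity of the two pairs is not enough in Theorem \ref{two}.
\end{exm}

\begin{exm}\label{notdet}
Let $\Lambda=\Bbbk[x,y]/(x,y)^2$, with $\mathcal S$ the semisimple modules. Then $(\mathcal S,\mathcal S)$ is an approximation pair satisfying \eqref{ext} and its dual. Lemma \ref{salce} and its dual give two weak factorization systems with this associated pair, one with right class $\RR_{\mathcal S,\mathcal S}$ and one with left class $\LL_{\mathcal S,\mathcal S}$. They are different, because the inclusion of a submodule of length two into the injective envelope of $\Bbbk$ lies in both classes and is not invertible. Declaring all morphisms to be weak equivalences, we get two distinct model structures with the same $\C$, $\F$ and $\W$.
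\end{exm}

\section{\bf The dual version}

Theorems \ref{ho}, \ref{main} and \ref{two} are self-dual. A model structure is {\it cofibrant} if $\C=\A$. Applying Theorems \ref{fibrant} and \ref{objects} to $\A^{\rm op}$ gives the following.

\begin{thm}
Let $\A$ be an additive category.

$(1)$ The map $(\CoFib,\Fib,\Weq)\mapsto(\TCoFib,\Fib)$ is a bijection from the cofibrant model structures on $\A$ to the weak factorization systems whose left class has left cancellation and whose core is covariantly finite.

$(2)$ If $\A$ is quasi-abelian, then $(\CoFib,\Fib,\Weq)\mapsto(\W,\F)$ is a bijection from the cofibrant model structures on $\A$ to the left hereditary approximation pairs with covariantly finite core. One has $\TCoFib=\LL_{\W,\F}$.
\end{thm}

\end{document}
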